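\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\Mc}{$\wt{\mathfrak{M}}_c$}

\title[Finitely generated pseudo-finite groups]{Finitely generated pseudo-finite groups are virtually pseudo-nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated pseudo-finite group has a definable pseudo-nilpotent subgroup of finite index. This reduces Sabbagh's question, whether such a group exists, to ultraproducts of finite $p$-groups for a fixed prime $p$. In particular, no finitely generated pseudo-finite group is torsion-free, semi-simple or elementary amenable, and none has the descending chain condition on centralizers up to finite index.
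\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a question of Sabbagh: can an infinite finitely generated group be \emph{pseudo-finite}, that is, elementarily equivalent to an ultraproduct of finite groups? The infinite cyclic group is not, since doubling is injective without being surjective. For a general finitely generated group no such failure of the pigeonhole principle is in sight, and no example is known either.

Each of the known non-existence results starts from a restriction on the group. Sabbagh settled the abelian case, and Kh\'elif the solvable case and that of ultraproducts of alternating groups (see \cite{OHP} and \cite[Proposition 3.6]{HK}). Ould Houcine and Point \cite{OHP} treated simple groups and solvable-by-(finite exponent) groups, and Palac\'in \cite{Pal} ultraproducts of finite groups of bounded Pr\"ufer rank. Karhum\"aki \cite{Kar} excluded groups of finite centralizer dimension. More recently, Hempel and Karhum\"aki \cite{HK} considered \Mc-groups, in which centralizers satisfy the descending chain condition up to finite index. They proved that the radical $R(G)$ of a pseudo-finite \Mc-group $G$ is solvable, and deduced that $G$ is not finitely generated provided that $G/R(G)$ is an \Mc-group as well. They ask whether this proviso can be removed \cite[Question 3.8]{HK}.

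Our main result needs no hypothesis on the group or on its theory. Write $F(H)$ for the Fitting subgroup of a finite group $H$.

\begin{customthm}{\ref{th:main}}
Let $G\equiv\prod_i G_i/\U$ be a finitely generated pseudo-finite group. Then there is $n$ such that $|G_i:F(G_i)|\leqslant n$ for $\U$-many $i$, and $G$ has a definable pseudo-nilpotent normal subgroup of finite index.
\end{customthm}

As a consequence, Sabbagh's question is a question about finite $p$-groups.

\begin{customthm}{\ref{th:p}}
A finitely generated pseudo-finite group has a definable subgroup $F$ of finite index such that $F/Z(F)$ is a direct product of finitely generated pseudo-$p$ groups, for finitely many primes $p$, and at least one factor is infinite. So a finitely generated pseudo-finite group exists if and only if, for some prime $p$, an infinite finitely generated pseudo-$p$ group exists.
\end{customthm}

We do not settle the case of $p$-groups. The two theorems do, however, impose purely algebraic conditions on any example.

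\begin{customthm}{\ref{th:alg}}
A finitely generated pseudo-finite group has arbitrarily large finite conjugacy classes and an infinite locally finite normal subgroup. It is not elementary amenable.
\end{customthm}

In particular there is no finitely generated pseudo-finite \Mc-group, which answers the question of Hempel and Karhum\"aki mentioned above.

The starting point of the proof is that there is no largest ball in a word metric, whereas a definable chain in a pseudo-finite structure has a largest member. Balls become definable once finite relations can be coded by parameters; this idea is familiar from work on bi-interpretability with arithmetic \cite{Khe,KMS}. We show that enough coding is available whenever a minimal normal subgroup of a definable quotient has a centralizer of large index. The main difficulty is that the parameters involved live in an ultraproduct and need not have counterparts in the finitely generated group. Lemma~\ref{lem:thick} deals with this.

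Section~\ref{sec:pre} contains the set-up and the results on finite groups that we quote; some of them depend on the Classification of Finite Simple Groups. Theorems~\ref{th:main} and~\ref{th:p} are obtained in Section~\ref{sec:main}, and their consequences in Section~\ref{sec:cons}.

\section{Prerequisites}\label{sec:pre}

\subsection{Pseudo-finite groups}
As in \cite{HK}, pseudo-finite groups are infinite. A group is \emph{pseudo-nilpotent} (\emph{pseudo-$p$}) if it is elementarily equivalent to an ultraproduct of finite nilpotent groups (of finite $p$-groups).

\begin{fact}[Kh\'elif, see {\cite[Proposition 3.14]{OHP}}]\label{f:khelif}
No finitely generated solvable group is pseudo-finite.
\end{fact}

Until the end of Section~\ref{sec:main} we fix a finitely generated pseudo-finite group $\Gamma$ and an ultraproduct $\Gamma^*\equiv\Gamma$ of finite groups. Being infinite, $\Gamma^*$ is $\aleph_1$-saturated, so we may assume $\Gamma\preceq\Gamma^*$. We let $G^*=\prod_iG_i/\U$ be a subgroup of finite index in $\Gamma^*$ which is definable over $\Gamma$, and put $G=G^*\cap\Gamma$. Fix a finite generating set $\Sigma=\Sigma^{-1}$ of $G$ containing $1$. Groups act on the right.

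\emph{Definable} means interpretable in $\Gamma^*$ with parameters from $\Gamma^*$. A collection of objects is \emph{uniformly definable} if its members are defined by instances of the same formulas. It is a \emph{family} if, in addition, the parameters range over a set definable over $\Gamma$. Thus a definable configuration with a given first-order property belongs to a family all of whose members have that property. By saturation, if the parameters range over a definable set and all the sets they define are finite, then these sets have bounded size.

An \emph{internal} set is an ultraproduct of finite sets; definable sets are internal. For internal objects, the words `finite', `infinite' and `solvable' keep their usual meaning. Other notions, such as cyclic, simple, primitive, minimal normal, prime, rank and generated subgroup, are read in $\U$-many of the finite factors. \emph{Almost all} means all but an infinitesimal proportion.

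\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item A uniformly definable collection of subgroups of $G^*$ has only finitely many members of each finite index. Each such member $N$ is definable over $\Gamma$, and $G^*=N\Sigma^m$ for some $m$.
\item A definable transitive $G^*$-set has no proper non-empty definable $G$-invariant subset.
\item Every definable solvable quotient of $G^*$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ has finitely many subgroups of each finite index and is generated by $\Sigma$. So (1) and (2) hold in $\Gamma$, and they transfer to $\Gamma^*$ one formula at a time. For (3), let $G^*/N$ have derived length $k$. Put $N$ in a family of normal subgroups whose quotients have derived length at most $k$. The intersection $N_0$ of this family is definable over $\Gamma$. So $G/(G\cap N_0)\equiv G^*/N_0$, and Fact~\ref{f:khelif} applies.
\end{proof}

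By (1) we may replace $G^*$ by any definable subgroup of finite index, and each result below applies to all such subgroups.

\subsection{Finite groups}
For Clifford theory, coprime action, FC-groups, and the self-centralizing property of the Fitting subgroup of a finite solvable group, see \cite{MW,Rob}.

\begin{fact}\label{f:solv}
\begin{enumerate}[(1)]
\item \emph{(Wilson \cite{Wil})} One formula $\varphi_R$ defines the solvable radical in all finite groups.
\item \emph{(Zassenhaus, see \cite[Section 15.1]{Rob})} The derived length of a solvable linear group is bounded in terms of its degree.
\item \emph{(P\'alfy \cite{Palfy}, Wolf \cite{Wolf})} A solvable primitive permutation group of degree $n$ has order at most $n^{13/4}$.
\end{enumerate}
\end{fact}

Simple groups are always non-abelian. By the Classification, a finite simple group is $2$-generated and its outer automorphism group is solvable of bounded derived length.

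\begin{fact}\label{f:simple}
Let $T$ be a finite simple group.
\begin{enumerate}[(1)]
\item \emph{(Shalev \cite{Sha})} There is an absolute constant $k_0$ such that $T=C^{k_0}$ for some conjugacy class $C$.
\item \emph{(Larsen, Shalev and Tiep \cite{LST})} If $|T|$ is large enough in terms of $m\geqslant1$, every element of $T$ is a product of two $m$-th powers.
\item \emph{(Guralnick and Saxl \cite{GS})} If $T$ is classical, with natural module of dimension $n\geqslant5$, then any non-trivial element has $n+1$ conjugates which generate $T$.
\end{enumerate}
\end{fact}

As in \cite[Proposition 3.6]{HK}, (1) yields definability. A non-abelian minimal normal subgroup $M$ of a finite group $P$ has the form $(x^P)^{k_0}$, and every normal subgroup of $M$ has the form $(y^M)^{k_0}$. Together with Fact~\ref{f:solv}(1), this also shows that simplicity is a first-order property of finite groups.

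The next fact is part of the O'Nan--Scott Theorem \cite[Chapter 4]{DM}.

\begin{fact}\label{f:ONS}
Let $P$ be a finite primitive group and $M=\prod_{j\in J}T_j$ a minimal normal subgroup, with each $T_j$ simple. Put $M_I=\prod_{j\in I}T_j$. Then a point stabilizer $M_\omega$ is the product of the subgroups $M_\omega\cap M_I<M_I$, where $I$ runs through a $P$-invariant partition of $J$. Either the parts are singletons, or each $M_\omega\cap M_I$ is a full diagonal subgroup of $M_I$.
\end{fact}

\section{Virtual pseudo-nilpotency}\label{sec:main}

\subsection{Coding finite functions}
A proper definable subset of $G^*$ may contain $G$ when its parameters lie outside $\Gamma$. The following lemma limits how this can happen in a family.

\begin{lemma}\label{lem:thick}
Let $(K_c,P_c)_c$ be a family in which $K_c\leqslant G^*$ and $P_c$ is a union of cosets $K_cx$. Suppose that $G\subseteq P_c$ whenever $K_c$ has infinite index. Then there are a definable normal subgroup $N$ of finite index and $g\in G$ such that $Ng\subseteq P_c$ whenever $K_c$ has infinite index.
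\end{lemma}

\begin{proof}
Write $g\sqsubseteq h$ if every $P_c$ which omits $g$ also omits $h$. This preorder is definable over $\Gamma$, and finite preorders have maximal elements. So some $g\in G$ is maximal in $G^*$. The groups $K_c$ with $g\notin P_c$ have finite, hence bounded, index. By Lemma~\ref{lem:basic}(1) they all contain a definable normal subgroup $N$ of finite index. For $n\in N$ we then have $g\sqsubseteq ng$, so $ng\sqsubseteq g$ by maximality. Thus every $P_c$ containing $g$ contains $Ng$.
\end{proof}

\begin{definition}
A uniformly definable collection of sets \emph{codes functions} if the finite partial functions $\Omega\to\Omega$, for all $\Omega$ in the collection, are uniformly definable.
\end{definition}

\begin{propo}\label{pr:code}
If the infinite members of a family of transitive $G^*$-sets code functions, then the family has no infinite member.
\end{propo}

\begin{proof}
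Add a base point $\omega\in\Omega$ to the parameters of each member $\Omega$. If $\Omega$ is infinite, any finite subset of $\Omega^3$ is the image of a triple of finite partial functions. So there is a formula whose instances include all finite subsets of $\Omega^3$ for infinite $\Omega$. Call an instance $R$ a \emph{ladder} if there is $\omega'$ such that every non-empty fibre $\{(x,y):(j,x,y)\in R\}$ is a product of two disjoint sets, and equals either $\{(\omega,\omega')\}$ or $Y\Sigma\times Y'\Sigma$ for some fibre $Y\times Y'$ properly contained in it. This is a first-order condition. By induction on size in the finite factors, each non-empty fibre of a ladder is $\omega\Sigma^r\times\omega'\Sigma^r$ for some internal $r$.

Let $X$ be the union of the first factors of all fibres of all ladders, and $P=\{g:\omega g\in X\}$. Suppose that $\Omega$ is infinite. By Lemma~\ref{lem:basic}(2), balls of finite radius grow strictly. For each finite $r$ we may take $\omega'\notin\omega\Sigma^{2r}$ and obtain a ladder of length $r$. So $G\subseteq P$. Moreover $X=\omega\Sigma^\rho$ for some infinite $\rho$, and $X$ is disjoint from some $\omega'\Sigma^\rho$.

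Apply Lemma~\ref{lem:thick} to the sets $P$ and the stabilizers of the base points. We get $\omega gN\subseteq X$, where $G^*=N\Sigma^m$ with $m$ finite. Hence $\Omega=X\Sigma^m$ and $\omega'\Sigma^m$ meets $X$, a contradiction.
\end{proof}

\begin{coro}\label{co:finite}
A uniformly definable collection of finite transitive $G^*$-sets which codes functions has members of bounded size.
\end{coro}

\begin{proof}
It is a first-order property that the partial functions given by the coding formula include the empty one and are closed under one-point extensions. Apply Proposition~\ref{pr:code} to a family with this property containing the collection.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $A$ be an infinite definable abelian group and $\X$ a uniformly definable collection of subsets of $A$. Suppose that, for each finite $m$, we have $\{z_1,\dots,z_m\}\in\X$ for almost all $z\in A^m$. Then $A$ codes functions, by a formula depending only on those for $A$ and $\X$.
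\end{lemma}

\begin{proof}
Let $a,b\in A^m$. For almost all $(z,w)\in A^m\times A^m$, the seven sets
\[
W=\{w_l\}_l,\qquad Z_e=\{z_l+e_l\}_l,\qquad Z'_e=\{z_l+e_l+w_l\}_l\qquad(e\in\{0,a,b\})
\]
belong to $\X$, and $z_l+e_l+w_k=z_j+e_j+w_j$ holds only when $j=k=l$. Then for each $v\in W$ there is a unique $t_e(v)\in Z_e$ with $t_e(v)+v\in Z'_e$. The pairs $(a_l,b_l)$ are exactly the pairs $(t_a(v)-t_0(v),\,t_b(v)-t_0(v))$.
\end{proof}

\subsection{Non-abelian chief factors}
In simple groups of large rank, a chain of centralizers takes the place of the balls.

\begin{lemma}\label{lem:chain}
For every $d$ there are $k$ and a formula with the following property. Let $S$ be a finite alternating or classical simple group of large enough degree or dimension, and $\Theta$ a set of at most $d$ automorphisms of $S$, containing $1$. Then an instance of the formula defines a chain of subgroups $S>C_1>\dots>C_r=1$, with $r\geqslant2$, such that
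\begin{enumerate}[(a)]
\item $C_{j+1}\leqslant C_j^s$ for all $s\in\Theta$;
\item $C_{j+1}$ contains an intersection of $k$ conjugates of $C_j$;
\item for each $y\neq1$, $C_1$ contains an intersection of $k$ conjugates of $C_S(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the natural set or module, and $\wt S$ the group $\mathrm{Alt}(V)$, $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$ covering $S$. A \emph{summand} $W$ is a subset in the alternating case (where dimension means size), a subspace with a chosen complement in the linear case, and a non-degenerate subspace otherwise. Its complement is denoted by $W^\perp$, and $W\leqslant U$ means $W\subseteq U$ and $W^\perp\supseteq U^\perp$. Let $L(W)$ be the group of the same kind as $\wt S$ on $W$, acting trivially on $W^\perp$; we use the same name for its image in $S$. \emph{Root elements} are $3$-cycles, transvections or, in the orthogonal case, long root elements. We use the following standard properties \cite[Chapter 2]{KL}.
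\begin{enumerate}[(i)]
\item Any $n$ summands of dimension $m$ lie in one of dimension at most $2nm$.
\item If $4\dim W\leqslant\dim U$, then $Wg\leqslant U$ for some $g\in\wt S$.
\item If $\dim W\geqslant16$, then $L(W)$ is quasisimple, generated by root elements and, in the classical case, absolutely irreducible on $W$. Any automorphism of $S$ maps it to some $L(U)$ with $\dim U=\dim W$.
\end{enumerate}
So for $\dim W\geqslant16$, an element centralizes $L(W)$ exactly when it is scalar on $W$. In the alternating case this means fixing $W$ pointwise. In the linear case it means being scalar both on $W$ and on the annihilator $W^\circ$ of $W^\perp$ in the dual space, and all arguments with spans are to be run in $V$ and its dual simultaneously. Two such groups $L(W)$ and $L(U)$ commute exactly when $W\leqslant U^\perp$.

Put $\kappa=2d+5$ and take $W_1$ of dimension $64$. If $\dim V\geqslant\kappa^2\dim W_j$, use (i) and (iii) to choose $W_{j+1}\geqslant W_j$ of dimension $\kappa\dim W_j$ with $L(W_j)^s\leqslant L(W_{j+1})$ for all $s\in\Theta$. Otherwise put $r=j+1$ and $W_r=V$. Let $C_j=C_S(L(W_j))$. Then (a) holds. Let $H_1=W_1$, and let $H_{j+1}$ be the complement of $W_j$ in $W_{j+1}$. Note that $\dim H_{j+1}\geqslant4\dim H_j$.

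For (b), split $H_{j+1}$ into boundedly many summands $U_l$ of dimension at most $\frac18\dim W_j$, and take $U_0\leqslant W_j$ of dimension $2$. By (ii) there are $g_l$ with $U_0\oplus U_l\leqslant W_jg_l$. An element of $C_j\cap\bigcap_lC_j^{g_l}$ acts by the same scalar on $W_j$ and on all the $U_l$, so it lies in $C_{j+1}$.

For (c), take a root element $\rho$ with $z=[y,\rho]\neq1$. Each root element lies in some $L(U)$ with $\dim U=4$, and $z$ is a product of two root elements. By (i) and (ii), $z$ is conjugate to a non-central element of $L(W_1)$. So $L(W_1)$ is generated by boundedly many conjugates of $z$; in the classical case this is Fact~\ref{f:simple}(3). As $C_S(z)\geqslant C_S(y)\cap C_S(y)^\rho$, we get (c).

It remains to define the chain. Let $\mathcal L$ be the conjugacy class of some $L(W)$ with $\dim W=16$. It is uniformly interpretable, by representing a member by a generating pair; two pairs give the same member exactly when they have the same centralizer. For $\dim U\geqslant64$ the set $\mathcal L(U)=\{L(W)\in\mathcal L:W\leqslant U\}$ is non-empty and invariant under $L(U)$, so it generates $L(U)$. The factors of $D=\prod_jL(H_j)$ have distinct simple quotients, so $D$ and all its subproducts are $2$-generated.

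For $g_1,g_2\in S$ let $Y(g_1,g_2)$ be the set of members of $\mathcal L$ centralized by $g_1$ and $g_2$. We claim that the minimal non-empty $D$-invariant sets of this form are the $\mathcal L(H_j)$. These are pairwise disjoint, and $\mathcal L(H_j)$ is obtained from generators of $\prod_{m\neq j}L(H_m)$. Conversely, let $Y(g_1,g_2)$ be $D$-invariant and contain $L(W)$. Choose $j$ such that $W$ projects non-trivially to $H_j$. In the linear case we also ask that $W^\circ$ project non-trivially to $H_j^\circ$, which is possible as $W$ and $W^\circ$ pair non-trivially. The group $D$ is generated by root elements, and every translate of $W$ meets its image under any root element non-trivially. Hence each of $g_1,g_2$ acts by a single scalar on all $D$-translates of $W$. The span of these contains $H_j$, so $Y(g_1,g_2)\supseteq\mathcal L(H_j)$, as claimed.

By (ii), $j\leqslant m$ if and only if $\mathcal L(H_j)$ is conjugate to a subset of $\mathcal L(H_m)$. Finally, $\mathcal L(W_j)$ consists of the members of $\mathcal L$ commuting with $\mathcal L(H_m)$ for all $m>j$, and $C_j$ is its centralizer.
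\end{proof}

\begin{propo}\label{pr:simple}
Every definable simple normal subgroup $S$ of a definable quotient of $G^*$ is finite.
\end{propo}

\begin{proof}
Suppose that $S$ is infinite, and first that its factors are of Lie type and bounded rank. The group of outer automorphisms induced on $S$ by $G^*$ is solvable, hence finite. Passing to finite index, we may assume that $S=G^*/K$. Fix $m$, and put $K$ in a family of normal subgroups whose quotients are simple and large enough for Fact~\ref{f:simple}(2). The intersection $K_m$ of the family is definable over $\Gamma$, and $G^*/K_m$ is a direct product of such simple groups. So every element of $G/(G\cap K_m)$ is a product of two $m$-th powers. As $m$ is arbitrary, the image of $G$ in $S$ has no non-trivial finite quotient. This image is finitely generated and linear, so residually finite by Mal'cev's theorem. Thus $G\leqslant K$, contrary to Lemma~\ref{lem:basic}(2).

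So the factors of any infinite $S$ as in the statement are alternating or classical of unbounded rank. Apply Lemma~\ref{lem:chain} to the automorphisms induced by $\Sigma$. Put the quotient, $S$ and the chain in a family in all of whose members $S$ is simple and normal and the conclusions of that lemma hold. For each member let $K$ be the kernel of the action of $G^*$ on $S$, and
\[
P=\{g\in G^*:C_{r-1}\leqslant C_1^g\}.
\]
By (b) and (c), $\log|S|\leqslant k^r\log|y^S|$ for every $y\neq1$. If $K$ has infinite index then $S$ is infinite, so of unbounded rank, and $\log|S|/\log|y^S|$ is infinite for a root element $y$. Hence $r$ is infinite. By (a), $C_{l+1}\leqslant C_1^g$ for $g\in\Sigma^l$, so $G\subseteq P$.

By Lemma~\ref{lem:thick}, $P\supseteq gN$ for a definable normal subgroup $N$ of finite index. The image of $N$ contains $S$. So $C_{r-1}\neq1$ lies in every $S$-conjugate of the proper subgroup $C_1^g$, contradicting simplicity.
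\end{proof}

Call a definable set \emph{full} if its internal subsets are uniformly definable. For a given formula this is a first-order property: the instances must include $\emptyset$ and be closed under adding a point. Internal subsets and internal quotients of the kind used below, namely blocks and block systems of a full transitive $G^*$-set, are uniformly definable and full.

\begin{propo}\label{pr:full}
Every full transitive $G^*$-set $\Omega$ is finite.
\end{propo}

\begin{proof}
Suppose not. Consider an internal block system with finitely many blocks $\Delta_1,\dots,\Delta_m$, and choose finite sets $T_l\subseteq\Delta_1$ with $|T_l|=l$. Given a partial function $f$ on $\{1,\dots,m\}$, let $U'$ meet each $\Delta_l$ in a translate of $T_l$. Let $U$ meet $\Delta_l$ in a translate of $T_{f(l)}$, or not at all if $f(l)$ is undefined. Then $f(l)=l'$ exactly when $U\cap\Delta_l$ is a translate of $U'\cap\Delta_{l'}$. By Corollary~\ref{co:finite}, $m$ is bounded. Take $m$ maximal, replace $\Omega$ by $\Delta_1$ and $G^*$ by its stabilizer, and pass to a primitive quotient, which must be infinite. So we may assume that $G^*$ induces a primitive group on $\Omega$. Let $M$ be a minimal normal subgroup of this group.

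If $M$ is abelian, it is regular and equal to the centralizer of a conjugacy class, so it is definable. Put $\Omega$ in a family of full transitive $G^*$-sets on which a definable abelian group acts regularly. Then Lemma~\ref{lem:trans} contradicts Proposition~\ref{pr:code}.

So $M$ is non-abelian, and its set $J$ of simple factors is a full transitive $G^*$-set by the remarks after Fact~\ref{f:simple}. If $J$ were finite, the factors would be infinite and normal in a subgroup of finite index, contrary to Proposition~\ref{pr:simple}. So $J$ is infinite. Let $J'$ be the partition in Fact~\ref{f:ONS} if it has infinitely many parts. Otherwise non-trivial elements of $M_\omega$ have infinite support, and we let $J'$ be the partition into singletons.

For distinct $I,I'\in J'$ choose $t\in M_I\setminus M_\omega$ and $t'\in M_{I'}\setminus M_\omega$. In both cases $\{I,I'\}$ is the only pair with $\omega tt'\in\omega M_IM_{I'}$. As $\Omega$ is full, all internal graphs on the infinite full set $J'$ are uniformly definable. Like fullness, this is a first-order property. An infinite set with both properties codes functions: a finite partial function factors through a finite set $X$ disjoint from its domain and range, and is then given by $X$ and two graphs. This contradicts Proposition~\ref{pr:code}.
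\end{proof}

\begin{coro}\label{co:radical}
The subgroup $\varphi_R(G^*)$ has finite index in $G^*$.
\end{coro}

\begin{proof}
We may assume that $G^*/\varphi_R(G^*)\neq1$. Take a minimal normal subgroup of largest order in it. By Proposition~\ref{pr:full} it has finitely many simple factors, and these are finite by Proposition~\ref{pr:simple}. So the centralizers of the minimal normal subgroups have bounded index. They are finite in number by Lemma~\ref{lem:basic}(1), and their intersection is trivial.
\end{proof}

\subsection{Abelian chief factors}
Throughout this subsection the finite groups $G_i$ are solvable.

A \emph{linear structure} on a definable transitive $G^*$-set $\Omega$ is an internal equivariant map from $\Omega$ to the set of hyperplanes of an internal vector space on which $G^*$ acts linearly. It need not be definable. Viewing hyperplanes as linear forms, we speak of independence, span and rank in $\Omega$. We have:
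\begin{itemize}
\item[$(*)$] If an internal subgroup is transitive on a set $\Delta\subseteq\Omega$ of infinite rank, then almost all points of $\Delta$ lie outside the span of any given finite subset of $\Omega$.
\end{itemize}
Indeed, every translate of an independent $n$-subset of $\Delta$ has at most $m$ points in a span of rank $m$. By averaging, this span contains a proportion at most $m/n$ of $\Delta$.

\begin{lemma}\label{lem:tags}
Suppose that $\Omega$ has a linear structure whose finite independent sets belong to a uniformly definable collection $\X$. Let $E$ be a definable invariant equivalence relation whose classes have infinite rank. Then $\Omega/E$ codes functions, by a formula depending only on those for $\Omega$, $\X$ and $E$.
\end{lemma}

\begin{proof}
There are infinitely many $G^*$-orbits on quadruples of equivalent points. To see this, take a maximal chain of blocks inside a class. If it is infinite, there are already infinitely many orbits on pairs. If not, one of its steps gives a primitive group of infinite degree $n$, which has at least $n^{3/4}$ orbits on quadruples by Fact~\ref{f:solv}(3).

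Let $\Delta_1,\dots,\Delta_m$ be distinct classes and $O_1,\dots,O_m$ any such orbits. Choose $y_l\in O_l\cap\Delta_l^4$ successively. Moving $y_l$ by a random element of the stabilizer of $\Delta_l$ makes each coordinate uniformly distributed in $\Delta_l$. So by $(*)$ we can arrange that, for each $j\leqslant4$, the $j$-th coordinates of $y_1,\dots,y_m$ are independent. These four sets belong to $\X$ and meet each $\Delta_l$ once, so they define the labelling $\Delta_l\mapsto O_l$.

Given a finite partial function $f$ on $\Omega/E$, take an injective labelling $\lambda$ of its range. Then $f(\Delta)=\Delta'$ exactly when the label of $\Delta$ under $\lambda\circ f$ equals that of $\Delta'$ under $\lambda$.
\end{proof}

A set of subgroups of a group $B$ is \emph{irredundant} if no member contains the intersection of the others; the empty intersection is $B$.

\begin{propo}\label{pr:rank}
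Let $G^*$ act definably by automorphisms on a definable abelian group $B$. Let $K\leqslant B$ be definable with $B/K$ cyclic, and let $\Omega$ be the orbit of $K$. If the internal irredundant subsets of $\Omega$ are uniformly definable, then $B/\bigcap\Omega$ has finite rank.
\end{propo}

\begin{proof}
We may assume that $\bigcap\Omega=1$. Suppose that the rank is infinite, and choose an internal prime $q$ such that the $q$-torsion $B[q]$ has infinite dimension. Intersecting with $B[q]$ gives $\Omega$ a linear structure of infinite rank, whose independent sets are irredundant.

Call the intersection of an internal subset of $\Omega$ a \emph{flat}. Every flat is the intersection of an irredundant set, so flats are uniformly definable. For $F\leqslant B$ let $N(F)$ be the kernel of the action of $G^*$ on the orbit of $F$.

\begin{claim}\label{cl:flats}
We may assume that $\Omega$ is infinite and that every flat other than $1$ and $B$ has an infinite orbit.
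\end{claim}

\begin{proof}
If a flat $F$ has a finite orbit, then $N(F)$ has finitely many orbits on $\Omega$, all of infinite rank. By Lemma~\ref{lem:tags} and Corollary~\ref{co:finite}, their number is at most some $m$ independent of $F$. Each conjugate of $F$ is the intersection of a union of these orbits, so $F$ has at most $2^m$ conjugates. By Lemma~\ref{lem:basic}(1), one definable subgroup of finite index fixes all such flats. Replace $G^*$ by this subgroup and $\Omega$ by the new orbit of $K$, and divide by the new $\bigcap\Omega$. Now a proper flat with finite orbit is invariant and lies in one member of $\Omega$, hence in all of them.
\end{proof}

Choose a minimal non-trivial flat inside $K$. Every member of $\Omega$ contains it or meets it trivially, so it has a conjugate $L$ with $L\cap K=1$. Distinct conjugates of $L$ meet trivially. As $B/K$ is cyclic, $L$ is cyclic and $L^g\leqslant LK$ for all $g$. So the rule $b^g\in\tau_g(b)K$ defines endomorphisms $\tau_g$ of $L$, and these commute.

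Choose an internal normal subgroup $N\geqslant N(L)$ of $G^*$ maximal subject to $F=\bigcap_{n\in N}K^n\neq1$. This is possible since $K$ contains a conjugate of $L$. Maximality gives $N=N(F)$, so $N$ is definable. By Claim~\ref{cl:flats} the orbit of $F$ is infinite, and hence so is $\Omega/N$. As the $G_i$ are solvable, $G^*/N$ has a non-trivial definable abelian normal subgroup $A/N$, for instance the centre of the centralizer of a minimal normal subgroup. By maximality, $\bigcap_{a\in A}K^a=1$.

Being cyclic is not a first-order property, so we retain only its consequences. Put our configuration in a family of tuples $(B,K,L,N,A,\X)$, where $B$ is an abelian group on which $G^*$ acts, $K$ and $L$ are subgroups of $B$, $\Omega$ is the orbit of $K$, and the following first-order conditions hold.
\begin{enumerate}[(1)]
\item $L\neq1$, $L\cap K=1$, distinct conjugates of $L$ meet trivially, $L^g\leqslant LK$ for all $g$, and the $\tau_g$ commute.
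\item $N(L)\leqslant N\leqslant A$ are normal in $G^*$, $A/N$ is abelian, and $\bigcap_{a\in A}K^a=1$.
\item $\X$ is a collection of subsets of $\Omega$ which contains $\emptyset$ and is closed under adding a point whenever the result is irredundant.
\end{enumerate}

\begin{claim}\label{cl:linear}
In every member with $\Omega/N$ infinite, $\Omega$ has a linear structure in which finite independent sets belong to $\X$ and $A$-orbits have infinite rank.
\end{claim}

\begin{proof}
We work in the finite factors. The $\tau_g$ generate a commutative ring $C$ of endomorphisms of $L$. Let $I=Cb_0$ be a minimal non-trivial $C$-submodule. Identify $I$, and its image in $B/K$, with the field $\mathbb F=C/\mathrm{Ann}(b_0)$. The map $b\mapsto(b^gK)_g$ embeds $B$ in the group of functions $G_i\to B/K$, on which $G_i$ acts by translation. It sends $I$ onto an $\mathbb F$-line of $\mathbb F$-valued functions, because $\tau_g(\lambda b_0)=\lambda\tau_g(b_0)$ for $\lambda\in C$. So the subgroup $W$ generated by the conjugates of $I$ is an $\mathbb F$-space on which $G_i$ acts linearly. Moreover $K^g\cap W$ is a hyperplane, namely the kernel of evaluation at $g^{-1}$.

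This is a linear structure. Independent sets are irredundant, so they belong to $\X$ by (3). Every $A$-orbit has rank $\dim W$ by (2). The kernel of the action on $W$ is the pointwise stabilizer of the orbit of $b_0$, so it is definable. If $\dim W$ were finite, this kernel would have finite index by Fact~\ref{f:solv}(2) and Lemma~\ref{lem:basic}(3). Then $b_0$ would have a finite orbit, and by (1) so would $L$. Thus $N\geqslant N(L)$ would have finite index, which it does not.
\end{proof}

By Claim~\ref{cl:linear}, Lemma~\ref{lem:tags} and Proposition~\ref{pr:code}, the set $\Omega/A$ is finite in every member. Let $m$ be its size in our original configuration, and restrict to the members with $|\Omega/A|=m$. In each of them $\Omega/N$ is a disjoint union of $m$ definable copies of an abelian group $\overline A$, namely the regular group induced by $A$ on one of its orbits in $\Omega/N$. If $\Omega/N$ is infinite, then by Claim~\ref{cl:linear} and $(*)$ almost all tuples of a given finite length in $K^A$ are independent. The map $K^A\to\overline A$ has fibres of equal size, so Lemma~\ref{lem:trans} applies to the images of the members of $\X$. Hence $\overline A$, and with it $\Omega/N$, codes functions by a fixed formula. Since $\Omega/N$ is infinite in the original configuration, this contradicts Proposition~\ref{pr:code}.
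\end{proof}

The next proof follows the usual division of solvable linear groups according to their abelian and class two normal subgroups \cite[Chapter I]{MW}.

\begin{propo}\label{pr:abelian}
Let $M$ be an internal minimal normal subgroup of a definable quotient $\overline G$ of $G^*$. Then $H=\overline G/C_{\overline G}(M)$ is finite.
\end{propo}

\begin{proof}
The group $C_{\overline G}(M)$ is the centralizer of a conjugacy class, so it is definable. Its centre $V$, written additively, is a definable $H$-module containing $M$. Here $M$ is a faithful irreducible module of some internal characteristic $p$.

\begin{claim}\label{cl:abelian}
If $B$ is a definable abelian normal subgroup of $H$, then $H/C_H(B)$ is finite.
\end{claim}

\begin{proof}
Assume $B\neq1$. By Clifford's theorem $B$ is a $p'$-group and $M=\bigoplus_{K\in\Omega}M(K)$, where $M(K)\neq0$ is the sum of the irreducible $B$-submodules with kernel $K$, and $\Omega$ is a single $H$-orbit. Each $B/K$ is cyclic, and $b-1$ is invertible on $M(K)$ for $b\notin K$. So for $u\in M$, the group $C_B(u)$ is the intersection of the support of $u$. In particular $\Omega$ is definable.

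Let $X\subseteq\Omega$ be irredundant and let $u$ have support $X$. The support of $[u,b]$ is $\{K\in X:b\notin K\}$, and all members of $\Omega$ have the same order. Therefore
\[
X=\Omega\cap\{C_B([u,b]):b\in B\}.
\]
By Proposition~\ref{pr:rank}, $B$ has finite rank $n$. So each $K\in\Omega$ has generators $b_1,\dots,b_n$, and $[V,K]=\sum_l[V,b_l]$ is uniformly definable. It contains $M(K')$ for $K'\neq K$. It meets $M(K)$ trivially, by coprime action on the $p$-part of $V$. Thus the support of any $u\in M$ is $\{K:u\notin[V,K]\}$. So $\Omega$ is full, and finite by Proposition~\ref{pr:full}. The kernel of the action of $H$ on $\Omega$ acts on each cyclic group $B/K$, and hence on $B$, through an abelian group. Lemma~\ref{lem:basic}(3) completes the proof.
\end{proof}

Apply Claim~\ref{cl:abelian} to the groups $Z(C_H(b^H))$, where $b$ commutes with all its conjugates. By saturation and Lemma~\ref{lem:basic}(1), there is a definable normal subgroup $H_0$ of finite index in $H$ which centralizes every abelian normal subgroup of $H$.

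Let $F$ be the Fitting subgroup of $H_0$. Then $Z=Z(F)$ equals both $Z(H_0)$ and $C_{H_0}(F)$. If $F$ had class $c\geqslant3$, then $\gamma_{c-1}(F)$ would be abelian, normal in $H$ and not central in $F$. So $F$ has class at most $2$. It is therefore definable, as the set of $x\in H_0$ with $[x^{h_1},x^{h_2},x^{h_3}]=1$ for all $h_1,h_2,h_3\in H$. Similarly $F/Z$ has square-free exponent: if its $q$-part had exponent $q^e$ with $e\geqslant2$, the $q^{e-1}$-th powers of the $q$-elements of $F$ would generate a non-central abelian normal subgroup.

Let $M_0$ be an irreducible $H_0$-submodule of $M$. The groups $R=F/C_F(M_0)$ and $B=R/Z(R)$ are definable. By Schur's lemma the image of $Z$ in $R$, which contains $R'$, is cyclic and acts freely on $M_0\setminus\{0\}$. So commutation makes each Sylow subgroup $B_q$ of $B$ a non-degenerate symplectic space over $\mathbb F_q$.

\begin{claim}\label{cl:sympl}
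The internal subgroups of $B$ are uniformly definable, and so are the internal irredundant sets of hyperplanes of the spaces $B_q$.
\end{claim}

\begin{proof}
Let $D$ be a maximal abelian subgroup of $R$, and take $u\neq0$ in an irreducible $D$-submodule of $M_0$. Then $D=\langle C_D(u),d\rangle$ for some $d$. The group $C_R(u)$ meets $R'$ trivially, so it is abelian. Hence $Y=C_R(u)\cap C_R(d)$ centralizes $D$, so $D=\langle Y,d\rangle=C_R(Y\cup\{d\})$. Thus the subgroups $D/Z(R)$ are uniformly definable. They are exactly the products of maximal totally isotropic subspaces of the $B_q$. In a symplectic space, a totally isotropic subspace is the intersection of two maximal ones, and any subspace is the sum of two totally isotropic ones. This proves the first assertion.

By the form, irredundant sets of hyperplanes correspond to independent sets of lines. Any such set is the union of two of size at most $\frac12\dim B_q$. Let $\langle e_1\rangle,\dots,\langle e_m\rangle$ be one of these, with span $U$, and choose $U'$ of dimension $m$ with $U\cap U'=0$. Linear maps $U\to U'$ are given by their graphs, which are subspaces, so the endomorphisms of $U$ are uniformly definable. Consider the two nilpotent shifts $e_j\mapsto e_{j+1}$ and $e_j\mapsto e_{j-1}$. The $\langle e_j\rangle$ are exactly the lines which are the intersection of a subspace invariant under the first shift with one invariant under the second.
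\end{proof}

Let $K$ be a hyperplane of some $B_q$. By Claim~\ref{cl:sympl} and Proposition~\ref{pr:rank}, the space $B_q/\bigcap_{h\in H_0}K^h$ has finite dimension. So $H_0$ acts on it through a finite group, by Fact~\ref{f:solv}(2) and Lemma~\ref{lem:basic}(3). These actions are indexed by the maximal subgroups of $B$, which form a definable set. By saturation and Lemma~\ref{lem:basic}(1) they have only finitely many kernels, so $C_{H_0}(B)$ has finite index in $H$.

Let $H_1$ be the intersection of its conjugates in $H$. Then $[F,H_1,F]$ is normal in $H$ and centralizes $M_0$, so it is trivial. Hence $[F,H_1]\leqslant Z$, and $H_1'\leqslant C_{H_0}(F)=Z$ by the three subgroups lemma. So $H_1$ is solvable, and finite by Lemma~\ref{lem:basic}(3).
\end{proof}

\subsection{The main results}
Arbitrary chief factors need not be accessible to a single formula. The minimal normal subgroups of the quotients by centralizers of conjugacy classes are, and they suffice to detect nilpotency.

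\begin{theorem}\label{th:main}
Let $G\equiv\prod_i G_i/\U$ be a finitely generated pseudo-finite group. Then there is $n$ such that $|G_i:F(G_i)|\leqslant n$ for $\U$-many $i$, and $G$ has a definable pseudo-nilpotent normal subgroup of finite index.
\end{theorem}

\begin{proof}
Take $\Gamma=G$. A finite group and its radical have the same Fitting subgroup, so by Corollary~\ref{co:radical} we may assume that the $G_i$ are solvable. For $z,x\in G_i$, let $C(z,x)$ be the centralizer in $G_i$ of the class of $x$ modulo $C_{G_i}(z^{G_i})$. Among the pairs for which this class generates a minimal normal subgroup of $G_i/C_{G_i}(z^{G_i})$, choose in each $G_i$ one with $|G_i:C(z,x)|$ maximal. By Proposition~\ref{pr:abelian}, this index is at most some $m$ for $\U$-many $i$. Let $D=\prod_iD_i/\U$ be the intersection of all the subgroups $C(z,x)$ of index at most $m$. It is definable and normal, and has finite index by Lemma~\ref{lem:basic}(1).

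We show that $D_i$ is nilpotent. Let $p\neq q$ be primes, and suppose that a $q$-element $z\in D_i$ does not centralize $O_p(G_i)$. Let $N\leqslant O_p(G_i)$ be minimal among the normal subgroups of $G_i$ not centralized by $z$, and put $C=C_{G_i}(z^{G_i})$. Every normal subgroup of $G_i$ properly contained in $N$ lies in $C$. So $NC/C$ is a minimal normal subgroup of $G_i/C$, and $D_i$ centralizes it. Thus $z$ centralizes both $N/(N\cap C)$ and $N\cap C$. By coprime action it centralizes $N$, a contradiction.

Hence $D_i$ acts on each $O_p(G_i)$ as a $p$-group. It follows that $F(D_i)$ lies in the hypercentre of $D_i$ and that $D_i/C_{D_i}(F(D_i))$ is nilpotent. As $C_{D_i}(F(D_i))\leqslant F(D_i)$, the group $D_i$ is nilpotent.

So $F^*=\prod_iF(G_i)/\U$ is a finite union of cosets of $D$. It has finite index, and is definable over $\Gamma$ by Lemma~\ref{lem:basic}(1). The subgroup $G\cap F^*\equiv F^*$ is as required.
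\end{proof}

\begin{theorem}\label{th:p}
A finitely generated pseudo-finite group has a definable subgroup $F$ of finite index such that $F/Z(F)$ is a direct product of finitely generated pseudo-$p$ groups, for finitely many primes $p$, and at least one factor is infinite. So a finitely generated pseudo-finite group exists if and only if, for some prime $p$, an infinite finitely generated pseudo-$p$ group exists.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} we may assume that the $G_i$ are nilpotent, and we take $F=G$. The group $G^*/C_{G^*}(Z_2(G^*))$ is abelian, hence finite. Let $\pi$ be the set of primes dividing its order. For $p\notin\pi$, the Sylow $p$-subgroup of $G_i$ centralizes its own second centre, so it is abelian. Hence $G_i/Z(G_i)$ is the direct product of its Sylow subgroups $P_{p,i}$ for $p\in\pi$.

We have $C_{G^*}(\Sigma)=Z(G^*)$, since the same holds in $G$. So the centralizer of the $p'$-parts of the elements of $\Sigma$ is the preimage of $P_p^*=\prod_iP_{p,i}/\U$, which is therefore definable. Now $\prod_{p\in\pi}P_p^*$ is the only internal direct decomposition of $G^*/Z(G^*)$, indexed by $\pi$, in which the $p$-th factor has no element of order $q$ for $q\in\pi\setminus\{p\}$. This is a first-order property, so the parameters can be chosen in $\Gamma$. Thus $G/Z(G)=\prod_{p\in\pi}P_p$ with $P_p\equiv P_p^*$, and each $P_p$ is finitely generated. By Fact~\ref{f:khelif}, $Z(G)$ has infinite index, so some $P_p$ is infinite.
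\end{proof}

\section{Non-existence results}\label{sec:cons}

As in \cite{HK}, the \emph{almost centre} $\wt Z(G)$ is the subgroup of elements with finite conjugacy class. Its elements of finite order form a subgroup, which is the union of the finite normal subgroups of $G$ \cite[Section 14.5]{Rob}.

\begin{theorem}\label{th:alg}
A finitely generated pseudo-finite group has arbitrarily large finite conjugacy classes and an infinite locally finite normal subgroup. It is not elementary amenable.
\end{theorem}

\begin{proof}
Let $G$ be such a group and $F$ the subgroup given by Theorem~\ref{th:main}. Consider any definable subgroup $H\leqslant F$ of finite index. It is pseudo-nilpotent, and non-abelian by Fact~\ref{f:khelif}, so $Z_2(H)\neq Z(H)$. The abelian group $H/C_H(Z_2(H))$ is finite by the same fact, so $Z_2(H)\leqslant\wt Z(G)$.

If the finite classes of $G$ had bounded size, the elements of $\wt Z(G)$ would have only finitely many centralizers. Then $H=C_F(\wt Z(G))$ would be definable and of finite index, with $Z_2(H)=Z(H)$. This is impossible.

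Let $T$ be the torsion subgroup of $\wt Z(G)$. For $z\in Z_2(F)\setminus Z(F)$, the group $[z,F]\cong F/C_F(z)$ is finite, non-trivial and central in $F$. So $T\neq1$. If $T$ were finite, then $G/T$ would be a finitely generated pseudo-finite group with torsion-free almost centre, which we have just excluded. So $T$ is infinite.

Finally, let $P$ be an infinite finitely generated pseudo-$p$ section of $G$, as in Theorem~\ref{th:p}. For each prime $q\neq p$, every element of $P$ is a $q$-th power. So the finite quotients of $P$ are $p$-groups, and every normal subgroup of finite index is $q$-divisible. Hence no subgroup of finite index in $P$ maps onto $\mathbb Z$. On the other hand, the property that every infinite finitely generated subgroup virtually maps onto $\mathbb Z$ holds in finite and in abelian groups, and is preserved by extensions and directed unions. These two operations produce all elementary amenable groups \cite{Chou}. So $P$ is not elementary amenable, and neither is $G$.
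\end{proof}

A group is an \emph{\Mc-group} if, for some $m$, there are no $g_0,\dots,g_m$ such that each $C_G(g_0,\dots,g_j)$ has index at least $m$ in $C_G(g_0,\dots,g_{j-1})$. It is \emph{semi-simple} if it has no non-trivial abelian normal subgroup.

\begin{coro}
No finitely generated pseudo-finite group is an \Mc-group. Nor can such a group be virtually torsion-free, semi-simple or just infinite, or satisfy the maximal condition on normal subgroups.
\end{coro}

\begin{proof}
Given $m$, choose successively $g_j\in\wt Z(G)$ whose class has at least $m\,|G:C_G(g_0,\dots,g_{j-1})|$ elements. This gives the first statement. The subgroup $Z(F)$ is non-trivial, abelian and normal. The remaining statements hold because $T$ is an infinite union of finite normal subgroups.
\end{proof}

Our codings of abelian chief factors rely on coprime action, and give nothing when every chief factor is central. By Theorem~\ref{th:p}, exactly the following part of Sabbagh's question is left.

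\begin{question}
Let $p$ be a prime. Can an infinite finitely generated group be elementarily equivalent to an ultraproduct of finite $p$-groups?
\end{question}

\end{document}
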